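\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tn}{\operatorname{tn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\subjclass[2020]{37B35, 37E99, 57K10, 57K30}
\title{Counting the trajectories forced by an invariant knot of a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be an isolating block for a continuous flow in an orientable $3$--manifold and let $K \subseteq N$ be an invariant link. S\'anchez-Gabites proved that if $K$ is contractible and nontrivial in $N$, then $N$ contains at least one more full trajectory. We determine exactly how many trajectories $K$ forces, with no assumption on how it sits in $N$, and we do the same for every compactum with finitely generated cohomology. For a knot contained in a ball, in a connected block that the flow both enters and exits, the answer is the tunnel number.

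We also prove that every neighbourhood of a contractible nontrivial link of periodic orbits meets infinitely many trajectories contained in $N$. For connected blocks that the flow both enters and exits, we characterize the links of periodic orbits with this forcing property.
\end{abstract}

\maketitle

\section{Introduction}

The way an invariant set $K$ is embedded in a region $N$ of phase space can force other trajectories to remain in $N$ forever. The main theorem of S\'anchez-Gabites \cite{SG} is a result of this kind. If $N$ is an isolating block, or the region determined by an index pair, and $K$ is an invariant link which is contractible and nontrivial in $N$, then every neighbourhood of $K$ contains a point not in $K$ whose full trajectory lies in $N$. This guarantees one additional trajectory. Here we find out which links force additional trajectories, and how many.
\smallskip

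A) We begin with a special case. The tunnel number $\tn(K)$ of a knot or non-split link $K \subseteq \mathbb{S}^3$ is the least number of arcs that must be attached to $K$ so that the exterior of the resulting graph is a handlebody. For a split link we let $\tn(K)$ be the sum over its non-split parts. This number vanishes only for trivial links and takes arbitrarily large values on knots.

\begin{theorem*} Let $N \subseteq \R^3$ be a round ball which a flow enters through the upper hemisphere, exits through the lower one, and touches externally along the equator. Let $K \subseteq \Int N$ be a smooth invariant knot. Then $N$ contains at least $\tn(K)$ full trajectories disjoint from $K$, and for every $K$ there is a $\mathcal{C}^\infty$ flow with exactly that many. If $K$ is a nontrivially knotted periodic orbit, there are infinitely many.
\end{theorem*}

For instance, the trefoil of rest points in the introduction of \cite{SG} is accompanied by three trajectories, one for each crossing. Only one is forced, since the trefoil has tunnel number one.
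\smallskip

B) Now let $N$ be any coloured manifold: a compact $3$--manifold whose boundary is divided into an entry set $N^i$ and an exit set $N^o$, which meet along the so-called $t$--curves. A flow \emph{realizes} $N$ if $N$ is an isolating block with these entry and exit sets. We write $\Inv N$ for the maximal invariant subset of $N$.

A properly embedded annulus in $N$ is \emph{spanning} if it has one boundary curve in $\Int N^i$ and the other in $\Int N^o$. A \emph{piece} of $N$ is a compact $3$--manifold $W \subseteq N$, disjoint from the $t$--curves, whose frontier in $N$ consists of finitely many disjoint spanning annuli. We call this frontier the \emph{wall} of $W$. A \emph{spine neighbourhood} of a compactum $K$ is a compact $3$--manifold $V$ with $K \subseteq \Int V$ and $V - K \cong \partial V \times (0,1]$, where $x \in \partial V$ corresponds to $(x,1)$. A tubular neighbourhood of a tame link is an example. For $K \subseteq \Int N$ we define
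\[ \mu(N,K) := \min \left\{ n : \begin{array}{l} \text{some piece of $N$ is obtained by attaching $n$}\\ \text{$1$--handles to a spine neighbourhood of $K$}\end{array} \right\}, \]
with $\min \emptyset = \infty$. No dynamics enter this definition. Our main theorem is the following.

\begin{theorem} \label{thm:main} Let $N$ be a coloured manifold and $K \subseteq \Int N$ a compactum with finitely generated \v{C}ech cohomology.
\begin{itemize}
\item[(i)] Suppose a continuous flow realizes $N$ and leaves $K$ invariant. If $L \supseteq K$ is open and closed in $\Inv N$, then $L - K$ contains at least $\mu(N,K)$ trajectories.
\item[(ii)] If $\mu(N,K) < \infty$, there are a $\mathcal{C}^\infty$ flow and a set $L$ as in (i) such that $L-K$ consists of exactly $\mu(N,K)$ trajectories.
\end{itemize}
\end{theorem}

The conclusion of the theorem of \cite{SG} says that $K$ is not open in $\Inv N$. Hence \emph{that conclusion holds for all flows if, and only if, $\mu(N,K) \geq 1$}. The next result evaluates $\mu$ for links.

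\begin{theorem} \label{thm:values} Let $K \subseteq \Int N$ be a tame link.
\begin{itemize}
\item[(i)] If $K$ lies in a ball in $\Int N$ then $\mu(N,K) \geq \tn(K)$. Equality holds if $N$ is connected and $N^i, N^o \neq \emptyset$.
\item[(ii)] If each component of $K$ is nullhomologous in $N$, then $\mu(N,K) = 0$ if and only if the components are the cores of disjoint spanning annuli. If $K$ is contractible and nontrivial in $N$ then $\mu(N,K) \geq 1$.
\item[(iii)] In general, if $\mu(N,K) = 0$ then each boundary torus of a tubular neighbourhood of $K$ contains an essential curve which is parallel in $N-K$ to a curve in $N^i$ or in $N^o$.
\end{itemize}
\end{theorem}

C) In the flows of Theorem \ref{thm:main}.(ii) the set $K$ consists of rest points. Periodic orbits force much more. Call a component $\gamma$ of a tame link $K$ \emph{peripheral} if some loop on the boundary of a thin tube around $\gamma$, with nonzero winding number along $\gamma$, is freely homotopic in $N-K$ to a loop in $N^i$ or in $N^o$.

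\begin{theorem} \label{thm:periodic} Let $K \subseteq \Int N$ be a tame link.
\begin{itemize}
\item[(i)] Suppose a continuous flow realizes $N$ and the components of $K$ are periodic orbits. Then every neighbourhood of a non-peripheral component meets infinitely many trajectories contained in $N$.
\item[(ii)] If $K$ is contractible and nontrivial in $N$, some component is not peripheral.
\item[(iii)] Let $N$ be connected with $N^i, N^o \neq \emptyset$. There is a $\mathcal{C}^\infty$ flow as in (i) such that $\Inv N$ consists of countably many trajectories, and of finitely many if all the components of $K$ are peripheral.
\end{itemize}
\end{theorem}

So both the hypothesis and the conclusion of (i) are optimal for such blocks. As an example, let $K$ be a closed braid with hyperbolic complement in a solid torus $N$ with any colouring. It is not even nullhomologous, so the criteria of \cite{SG} do not apply. No essential loop in one cusp is homotopic into another. Thus $K$ forces an additional trajectory, and infinitely many if it is periodic.

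The consequences that do not involve the colouring pass to index pairs.

\begin{corollary} \label{cor:pairs} Let $(Q,Q_0)$ be an index pair and $K$ a tame invariant link in the interior $\Omega$ of $Q - Q_0$.
\begin{itemize}
\item[(i)] If $K$ lies in a ball in $\Omega$, then $Q-Q_0$ contains at least $\tn(K)$ full trajectories disjoint from $K$.
\item[(ii)] If $K$ consists of periodic orbits and is contractible and nontrivial in $\Omega$, then every neighbourhood of $K$ meets infinitely many full trajectories contained in $Q-Q_0$.
\end{itemize}
\end{corollary}

D) The closest earlier work is \cite{SG}, and Section \ref{sec:boxes} reworks its shaving technique (which goes back to \cite{Ch,CE}) and its spine theorem. The main new step for the lower bound is that adding one trajectory to an isolated invariant set adds at most one $1$--handle to its spine neighbourhood. Blocks that can isolate a single rest point are characterized in \cite{SG2}. Spanning annuli are the product annuli of Gabai's sutured manifold theory \cite{Ga}. Amster and Haddad \cite{AH} relate the tunnel number to the critical points of a potential on a knot complement. Restrictions on knotted periodic orbits are classical for Smale and Morse--Smale flows \cite{Fr,Wad}. We assume no hyperbolicity or smoothness in our lower bounds.

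Section \ref{sec:prelim} collects what we borrow from \cite{SG}, and Section \ref{sec:boxes} constructs pieces adapted to a flow. The two halves of Theorem \ref{thm:main} are proved in Sections \ref{sec:lower} and \ref{sec:realize}, and Theorem \ref{thm:values} in Section \ref{sec:values}. Section \ref{sec:periodic} deals with periodic orbits and index pairs. Section \ref{sec:concluding} contains some final remarks.

\section{Background definitions} \label{sec:prelim}

\subsection{} The phase space $M$ is an orientable $3$--manifold without boundary, and the flow is written $p \cdot t$. Submanifolds are tame. When we construct smooth flows we give $M$ a smooth structure in which $N$, its $t$--curves and, in Theorem \ref{thm:periodic}, the link $K$ are smooth. This is always possible in dimension three. A link is trivial in $N$ if its components bound disjoint disks in $N$.

A coloured manifold is a compact $3$--manifold $N \subseteq M$ with $\partial N = N^i \cup N^o$, where $N^i$ and $N^o$ are compact surfaces and $N^i \cap N^o = \partial N^i = \partial N^o$. It is an isolating block if the flow enters transversally at $\Int N^i$, exits transversally at $\Int N^o$, and is externally tangent at $N^i \cap N^o$ \cite[Definition 6]{SG}. Then $\Inv N \subseteq \Int N$, and the entry and exit times $t^i : N \to [-\infty,0]$ and $t^o : N \to [0,+\infty]$ are continuous. We put
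\[ N^+ := \{t^o = +\infty\}, \quad N^- := \{t^i = -\infty\}, \quad n^{\pm} := N^{\pm} \cap \partial N, \]
so that $\Inv N = N^+ \cap N^-$. The projections $\pi^i(p) := p \cdot t^i(p)$ and $\pi^o(p) := p \cdot t^o(p)$ are continuous on $N - N^-$ and $N - N^+$ respectively. The surfaces $\Int N^i$ and $\Int N^o$ are local sections of the flow \cite[Proposition 7]{SG}.

\subsection{} We use the following facts.

\begin{itemize}
\item[(F1)] An isolated invariant set has a neighbourhood basis of isolating blocks \cite[\S 5.4]{SG}.
\item[(F2)] Let $L$ be open and closed in $\Inv N$. The set $N_L^+$ of points of $N^+$ with $\omega$--limit in $L$ is open and closed in $N^+$, and likewise for $N^-_L \subseteq N^-$. If $\check{H}^*(L)$ is finitely generated, so is the cohomology of $n_L^+ := N_L^+ \cap \partial N$ \cite[proof of Theorem 14]{SG}.
\item[(F3)] A compactum $Y$ with finitely generated cohomology in the interior of a compact surface has arbitrarily small compact surface neighbourhoods $F$ with $F - Y \cong \partial F \times (0,1]$ \cite[Theorem 13 and its proof]{SG}.
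\item[(F4)] Any two spine neighbourhoods of $K$ are ambient isotopic relative to $K$. This follows by applying \cite[Lemma 17]{SG}, which rests on \cite{Ed}, to each of them and a small third one.
\item[(F5)] If $(Q,Q_0)$ is an index pair, every compact subset of the interior of $Q-Q_0$ lies in the interior of an isolating block contained in $Q-Q_0$ \cite[proof of Proposition 28 and the paragraph after it]{SG}.
\end{itemize}

The statements in \cite{SG} refer to the interior of $\overline{Q-Q_0}$. We use that of $Q-Q_0$, which is the set exhausted by the construction given there.

A compactum with a spine neighbourhood has finitely generated cohomology, by continuity of $\check{H}^*$. By (F4), two compacta with a common spine neighbourhood in $\Int N$ have the same $\mu$. In particular a link of knot-like sets in the sense of \cite{SG} has the same $\mu$ as its polygonal model.

\section{Boxes} \label{sec:boxes}

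\begin{lemma} \label{lem:box} Let $N$ be an isolating block and let $L$ be open and closed in $\Inv N$, with finitely generated cohomology. There is a piece $W$ of $N$ with these properties:
\begin{itemize}
\item[(i)] $W$ and its wall are unions of maximal trajectory segments of $N$, and $W \cap \Inv N = L$.
\item[(ii)] There is a homeomorphism $h : \partial W \times (0,1] \to W - L$ with $h(x,1) = x$. For $x \in \partial W \cap (N^+ \cup N^-)$ it carries $\{x\} \times (0,1]$ onto the half trajectory of $x$ in $N$.
\end{itemize}
One can choose $W$ disjoint from any given compact set $Y \subseteq N - (N^+ \cup N^-)$.
\end{lemma}

We call $W$ a \emph{box} for $L$ in $N$. It is a spine neighbourhood of $L$. The map $h$ below is an explicit form of the bent ray projection of \cite[Theorem 16]{SG}.

\begin{proof} By (F2) and (F3) choose a neighbourhood $F \subseteq \Int N^i$ of $n_L^+$ that misses $n^+ - n_L^+$ and $\pi^i(Y)$, and a homeomorphism $(c,r) : F - n_L^+ \to \partial F \times (0,1]$. Extend $r$ continuously to $N^i$ so that $r = 0$ on $n_L^+$, $r > 1$ off $F$, and $r = 2$ on $n^+ - n_L^+$. Then extend it to $N$ as $r \circ \pi^i$ on $N - N^-$, as $0$ on $N_L^-$, and as $2$ on $N^- - N_L^-$.
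\smallskip

{\it Claim.} $r$ is continuous.

{\it Proof of claim.} By (F2) it is enough to consider points $p_k \notin N^-$ with $p_k \to p \in N^-$ and $\pi^i(p_k) \to x$. Since $t^i(p_k) \to -\infty$ we have $x \in n^+$. Take disjoint open neighbourhoods $U$ of $L$ and $U'$ of $\Inv N - L$. By compactness there is $T$ such that $q \cdot [-T,T] \subseteq N$ implies $q \in U \cup U'$. For large $k$ the segment from $\pi^i(p_k) \cdot T$ to $p_k \cdot (-T)$ lies in $U \cup U'$, hence in one of the two sets. So $x \cdot T \in U$ if and only if $p \cdot (-T) \in U$. That is, $x \in n_L^+$ if and only if $p \in N_L^-$, and so $r(x) = r(p)$. $_{\blacksquare}$
\smallskip

Put $W := \{r \leq 1\}$ and define on it
\[ u := \frac{e^{t^i} - e^{-t^o}}{1 - e^{t^i - t^o}}. \]
This function is continuous. It equals $1$ on $W \cap N^i$, $-1$ on $W \cap N^o$ and $0$ on $L$, and it decreases strictly along trajectories in $W - L$. Thus $(\pi^i,u)$ are coordinates on $\{u > 0\}$ and $(\pi^o,u)$ are coordinates on $\{u<0\}$. Also $(c \circ \pi^i,r,u)$ identifies $W \cap \{r>0\}$ with $\partial F \times (0,1] \times [-1,1]$. Hence $W$ is a piece with wall $\{r = 1\}$ and satisfies (i). The function $\max\{r,|u|\}$ is $1$ exactly on $\partial W$ and $0$ exactly on $L$.

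If $x \in \partial W$ has $r(x) = 0$, let $h(x,\lambda)$ be the point of its trajectory segment where $u = \lambda u(x)$. If $x = (c,r,u)$ with $r>0$, let
\[ h(x,\lambda) := (c, \min\{r,\lambda \sqrt{r}\}, \lambda u). \]
For each $\lambda$ this is a bijection of $\partial W$ onto $\{\max\{r,|u|\} = \lambda\}$. Where $r>0$ it is visibly continuous with a continuous inverse. Where $r < \lambda^2$ it only slides points along their trajectories, so the same is true there. These two open sets cover the domain, which proves (ii).
\end{proof}

\section{The lower bound} \label{sec:lower}

\begin{lemma} \label{lem:add} Let $L \subseteq L'$ be isolated invariant sets such that $L' - L$ is a single trajectory $\gamma$ and $\check{H}^*(L)$ is finitely generated. Then $L'$ has a spine neighbourhood obtained from one of $L$ by adding a disjoint ball, a disjoint solid torus, or a $1$--handle.
\end{lemma}
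\begin{proof} By (F1) and Lemma \ref{lem:box}, $L$ has arbitrarily small spine neighbourhoods. If $\gamma$ is a rest point we add a small ball. If it is periodic we add a thin solid torus; periodic orbits are tame because local sections are surfaces \cite{CO}.

Otherwise $t \mapsto p \cdot t$ is a continuous bijection $\R \to \gamma$. Being open in $L'$, the orbit $\gamma$ is locally compact. By the open mapping theorem for transitive group actions the bijection is a homeomorphism, so both limit sets of $\gamma$ lie in $L$. Let $B$ be an isolating block for $L$. Then $\gamma \cap B$ consists of a negative half trajectory ending at some $a \in b^-$, a positive half trajectory starting at some $a' \in b^+$, and a compact set disjoint from $B^+ \cup B^-$. Choose a box $V$ for $L$ in $B$ that misses this compact set.

The arc of $\gamma$ from $a$ to $a'$ now meets $V$ only at its ends. A small disk around $a$ in $\partial V$ is carried by the flow onto a disk around $a'$ and sweeps out a $1$--handle. Let $V'$ be the union of $V$ and this handle. By Lemma \ref{lem:box}.(ii), $V' - L$ is $\partial V \times (0,1]$ with a $1$--handle attached along $\partial V \times \{1\}$, and $\gamma$ is the core of the handle prolonged by two vertical rays. After adjoining $\partial V \times \{0\}$ we obtain a regular neighbourhood of the polyhedron $(\partial V \times \{0\}) \cup \gamma$. Deleting that polyhedron leaves $\partial V' \times (0,1]$. So $V'$ is a spine neighbourhood of $L'$.
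\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(i)] We may assume that $L - K$ consists of $n < \infty$ trajectories, and must show $\mu(N,K) \leq n$. If $n>0$, the set $L-K$ is locally compact and is a countable union of compact trajectory segments. By Baire's theorem one of these has interior in $L$, and then its whole trajectory is open in $L$. Removing this trajectory and repeating the argument gives compact invariant sets
\[ K = L_0 \subseteq L_1 \subseteq \ldots \subseteq L_n = L, \]
each with one trajectory more than the previous one. Each $L_j$ is isolated, by any compact neighbourhood in $N$ that misses $\Inv N - L$ and one point of each trajectory in $L - L_j$.

Apply Lemma \ref{lem:add} repeatedly, using (F4) at each step. A solid torus is a $0$--handle together with a $1$--handle. So $L$ has finitely generated cohomology, and each of its spine neighbourhoods is obtained from a spine neighbourhood of $K$ by adding some $0$--handles and at most $n$ $1$--handles. This applies to a box $W$ for $L$ in $N$. Discard the components of $W$ that miss $K$; what is left is still a piece. Every remaining $0$--handle can be cancelled against a $1$--handle. Hence $\mu(N,K) \leq n$.
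\end{proof}

\section{Attaining the bound} \label{sec:realize}

\begin{proposition} \label{prop:realize} Let $W$ be a smooth piece of $N$ obtained by attaching $n$ $1$--handles to a spine neighbourhood of $K$. Let $X_0$ be a smooth vectorfield with compact support which realizes $N$, is transverse to $\Int N^i \cup \Int N^o$, and for which the wall of $W$ is a union of trajectory segments from $N^i$ to $N^o$. Then $X_0$ can be modified smoothly in $\Int W$ so that $K$ consists of rest points and $\Inv W - K$ consists of exactly $n$ trajectories.
\end{proposition}

\begin{proof} We construct a Lyapunov function $f$ on $W$ which is singular only on $K$ and $n$ lines, and which is unchanged by translation along those lines.
\smallskip

{\it Step 1.} Near $\partial W$ choose a smooth $f$ with $X_0 f<0$, equal to $1$ on $W \cap N^i$ and to $-1$ on $W \cap N^o$; on the wall use the normalized transit time. Choose also a vectorfield $Y$ near $\partial W$ that points out through every face and satisfies $Yf = f$. For this, add to $(f/X_0f) X_0$ a field tangent to the level sets of $f$ and pointing out through the wall.

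Round the corners of $W$ to obtain a smooth $H \subseteq \Int W$ such that $\Sigma := \partial H$ is transverse to $Y$ and the $Y$--trajectories fibre $W - \Int H$ as a collar. Denote by $(x,\lambda)$ the point reached from $x \in \Sigma$ after flowing along $Y$ for time $\log \lambda$. Then $f = \lambda g(x)$ near $\Sigma$, where $g := f|_{\Sigma}$. Since $df \neq 0$, zero is a regular value of $g$.
\smallskip

{\it Step 2.} We have $(H,K) \cong (W,K)$. Reading the handle decomposition backwards, $H - K$ is obtained from $\Sigma \times [0,1]$ by attaching $n$ $2$--handles along disjoint annuli $A_j \times \{0\}$ and then deleting all of the boundary except $\Sigma = \Sigma \times \{1\}$. Make the cores of the $A_j$ transverse to $g^{-1}(0)$ and take the $A_j$ thin. Then $A_j$ has coordinates $(\theta,z) \in \mathbb{S}^1 \times [-1,1]$ in which $g^{-1}(0)$ is a finite union of segments $\theta = \text{const}$. Therefore
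\[ g(\theta,z) = \rho(\theta,z)\, g(\theta,0) \quad \text{with $\rho$ smooth and positive.} \]

On $\Int A_j \times (0,1]$ use the coordinates $(w,z)$ with $w := \lambda \rho e^{i\theta} \in \mathbb{C}$, and adjoin the axis $\gamma_j := \{w = 0,\ |z|<1\}$. Doing this for all $j$ enlarges $\Sigma \times (0,1]$ to a smooth manifold $C$. For each $|z|<1$ the annulus $\mathbb{S}^1 \times \{z\} \times (0,1]$ is completed by a point in $C$ and by a disk in $H-K$. A radial stretching in each of these slices, equal to the identity where $\lambda \geq (1-z^2)/2$, gives a homeomorphism $C \to H - K$. Homeomorphisms of smooth $3$--manifolds can be approximated by diffeomorphisms \cite{Mu}. By uniqueness of collars we may thus identify $C$ smoothly with $H-K$, respecting the coordinates $(x,\lambda)$ near $\Sigma$.

Let $G := K \cup \gamma_1 \cup \ldots \cup \gamma_n$, a compact set. Extend $f$ to $W$ by $f := \lambda g$ on $H - G = \Sigma \times (0,1]$ and $f := 0$ on $G$. Then $f$ is continuous, and on $W-G$ it is smooth without critical points. In the chart around $\gamma_j$ we have $f = |w|\, g(\arg w,0)$, so $\partial_z f = 0$ there, where $\partial_z$ is taken with $w$ fixed.
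\smallskip

{\it Step 3.} Using $-\nabla f$ and a partition of unity, choose a vectorfield $X_1$ on $M - G$ that equals $X_0$ outside a compact subset of $\Int W$ and satisfies $X_1 f < 0$ on $W-G$. Recall that a smooth field on an open set extends smoothly by zero after multiplication by a positive function which decays fast enough at the frontier. Apply this to $X_1$, with a factor $\psi_1$ equal to $1$ outside a small neighbourhood of $G$. Apply it also to $\partial_z$, with a factor $\psi_2$, on the union of the $n$ charts (restricted to $\lambda<1$). Put
\[ X := \psi_1 X_1 + \psi_2 \partial_z. \]
This field is smooth and vanishes on $K$. On $\gamma_j$ it is a positive multiple of $\partial_z$, so each $\gamma_j$ is one trajectory. On $W - G$ we have $Xf<0$. If a full trajectory lay in $W - G$, then $f$ would be constant on each of its limit sets. These would then lie in $G$, where $f=0$, contradicting that $f$ decreases strictly along the trajectory. So $\Inv W = G$.
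\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(ii)] Take a piece $W$ that attains $\mu(N,K)$ and make its wall smooth by an isotopy supported away from $K$. Near each $t$--curve choose coordinates with $N = \{y \leq -z^2\}$ and put $X_0 = -\partial_z$. Near each wall annulus take a product field, and near the rest of $\partial N$ a transverse one. A partition of unity gives a field $X_0$ to which Proposition \ref{prop:realize} applies. Trajectory segments in $N$ cannot cross the wall, and $\Inv N$ misses it. Hence $L := \Inv W$ is open and closed in $\Inv N$.
\end{proof}

\section{Computing $\mu$ for links} \label{sec:values}

\subsection{} The following lemma isolates the last step in the proof of \cite[Theorem 21]{SG}.

\begin{lemma} \label{lem:tori} Let $W_1,\ldots,W_m \subseteq N$ be disjoint solid tori with cores $K_j$, whose frontiers in $N$ consist of disjoint properly embedded annuli. If $K_j$ is nullhomologous in $N$, one of the annuli of $W_j$ winds exactly once along $K_j$. If all the $K_j$ are contractible in $N$, they form a trivial link.
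\end{lemma}
\begin{proof} In the Mayer--Vietoris sequence of $N = W_j \cup \overline{N - W_j}$ the class $([K_j],0)$ maps to zero. So the cores of the annuli generate $H_1(W_j)$. Those essential in $\partial W_j$ are parallel to each other, hence have winding number $\pm 1$. It follows that $\bigcup K_j$ is parallel to a link in $\partial N$. If the components of that link are contractible, they bound disjoint disks by Dehn's lemma and an innermost circle argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}.(ii) and (iii)] By (F4), $\mu(N,K) = 0$ means that the components $K_j$ are the cores of disjoint solid tori $W_j$ which are pieces.

(ii) A regular neighbourhood of a spanning annulus is such a solid torus. Conversely, by Lemma \ref{lem:tori} some wall annulus of $W_j$ is longitudinal, and it can be pushed into $W_j$ so that $K_j$ becomes its core. The last assertion is the second part of the lemma.

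(iii) Either a wall annulus is essential in the torus $\partial W_j$, or some complementary region of the wall in $\partial W_j$ has genus one. In both cases $W_j \cap N^i$ or $W_j \cap N^o$ contains a curve essential in $\partial W_j$. Now use $W_j - K_j \cong \partial W_j \times (0,1]$.
\end{proof}

\subsection{} Let $K^1,\ldots,K^m$ be the non-split parts of a link in a ball, and let $E_l$ be the exterior of $K^l$ in $\mathbb{S}^3$. Each $E_l$ is irreducible. The number $\tn(K^l)+1$ is the least genus of a Heegaard splitting of $E_l$ with all of $\partial E_l$ on one side.

\begin{proof}[Proof of Theorem \ref{thm:values}.(i)] We may assume $N$ connected. Let $W$ be a piece obtained by attaching $n$ $1$--handles to a tubular neighbourhood of $K$. Its components $W_k$ are handlebodies of genus $n_k+1$, where $\sum n_k = n$. Let $\nu K$ be a thinner open tubular neighbourhood.

Attach $2$--handles to $N$ along both boundary curves of every wall annulus, and call the result $N^*$. Each annulus closes up to a sphere in $\Int N^*$. Cut $N^* - \nu K$ along these spheres and fill all spherical boundary components with balls. The part $Y_k$ that contains $W_k - \nu K$ is obtained from this compression body by attaching $2$--handles and balls on the side of $\partial W_k$. Thus $Y_k$ has a Heegaard splitting of genus $n_k+1$ with all the tori of $\partial (\nu K)$ that it contains on one side.

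On the other hand $K$ still lies in a ball in $N^*$, so $N^* - \nu K = N^* \# E_1 \# \ldots \# E_m$. We use uniqueness of the prime decomposition, whose usual proof keeps track of the summand containing each boundary torus. It shows that each $E_l$ is a summand of one $Y_k$, and that each $Y_k$ has at least one such summand. By Haken's lemma \cite{Ha,CG}, a Heegaard splitting of a connected sum is a connected sum of splittings of its prime summands. Therefore
\[ n_k + 1 \geq \sum_{E_l \text{ in } Y_k} \big(\tn(K^l)+1\big). \]
Adding over $k$ gives $n \geq \tn(K)$.

Suppose now that $N^i, N^o \neq \emptyset$. Thicken a properly embedded arc from $\Int N^i$ to $\Int N^o$ to a piece $\mathbb{D}^2 \times [-1,1]$. A regular neighbourhood of $K^l$ together with a minimal system of tunnels is one side of a Heegaard splitting of $\mathbb{S}^3$, so it is a standard handlebody by Waldhausen's theorem \cite{Wal}. Hence an ambient isotopy of $N$, fixed on $\partial N$, carries these handlebodies onto sets $F_l \times [-\frac12,\frac12]$, for disjoint planar surfaces $F_l \subseteq \mathbb{D}^2$. The piece $\bigcup F_l \times [-1,1]$ shows that $\mu(N,K) \leq \tn(K)$.
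\end{proof}

When $N$ is the round ball of the Introduction we can take $X_0$ vertical on $N$ and this last piece to be a union of vertical segments. After applying Proposition \ref{prop:realize} every trajectory outside the piece still leaves $N$. So \emph{all} of $\Inv N - K$ consists of $\tn(K)$ trajectories, as claimed there.

\section{Periodic orbits} \label{sec:periodic}

\subsection{} Theorem \ref{thm:periodic}.(i) follows from the next proposition. Indeed, a loop that misses $N^-$ or $N^+$ is carried by the flow into $N^i$ or $N^o$ without meeting $\Inv N$.

\begin{proposition} \label{prop:periodic} Let $N$ be an isolating block and $S := \Inv N$. Let $\gamma \subseteq S$ be a periodic orbit with a tubular neighbourhood $U \subseteq \Int N$ that meets only finitely many trajectories of $S$. Then $U$ contains a loop with nonzero winding number which misses $N^+$ or misses $N^-$.
\end{proposition}

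\begin{proof} Rescale time so that the period is $1$, and let $\theta : U \to \gamma = \R/\Z$ be a retraction, with $\gamma$ parametrized by time. As in Section \ref{sec:lower}, $\gamma$ is isolated. Choose a block $B \subseteq U$ for $\gamma$ so small that along any segment in $B$ of duration $s \leq 1$ the advance of $\theta$ differs from $s$ by at most $\frac12$. Along a segment in $B$ of any duration $s$ the advance is then at least $(s-1)/2$.

The sets $b^+ \cap N^-$ and $b^- \cap N^+$ lie in $S$. They are finite, because a trajectory meets each of $b^+$ and $b^-$ at most once. Choose a value $\theta_0$ that $\theta$ does not take on them. By Lemma \ref{lem:box} there is a box $V$ for $\gamma$ in $B$ such that the compact sets
\[ Z^i := V \cap B^i \cap \theta^{-1}(\theta_0) \quad \text{and} \quad Z^o := V \cap B^o \cap \theta^{-1}(\theta_0) \]
miss $N^-$ and $N^+$ respectively. Call a maximal trajectory segment in $V$ a \emph{passage}. Let $\delta(p)$ be the advance of $\theta$ along the passage through $p$, with $\delta = +\infty$ on $B^+ \cup B^-$. Then $\delta : V \to \R \cup \{+\infty\}$ is continuous.

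Suppose the conclusion fails. Then $\theta$ has continuous real valued lifts $\theta_1$ on $V - N^-$ and $\theta_2$ on $V - N^+$. Let $O := V - (N^+ \cup N^-)$. Its components are open in $V$ and are unions of compact passages.
\smallskip

{\it Step 1. There is a constant $C$ that bounds the oscillation of $\delta$ on every component $e$ of $O$.} Let $c$ bound $|\theta_1|$ on $Z^i$ and $|\theta_2|$ on $Z^o$. The values of $\theta_1$ at the entry points of the passages in $e$ form an interval. Its points congruent to $\theta_0$ all lie in $[-c,c]$, so its length is at most $2c+2$. The same holds for $\theta_2$ at the exit points. Finally, $\delta - \theta_2(\text{exit point}) + \theta_1(\text{entry point})$ is continuous and integer valued, hence constant on $e$. So $C = 4c+4$ works.
\smallskip

{\it Step 2. For every $m$ there are a component $e$ of $O$ and a point $s \in \overline{e} \cap S$ with $m \leq \delta(s) < \infty$.} The set $S \cap U$ is closed and lies in a countable union of arcs and points, so it has dimension at most one. It therefore does not separate any open ball \cite[Theorem IV.4]{HW}. Hence we can approximate $\gamma$ by a loop $\ell \subseteq V - S$, homotopic to $\gamma$ in $V$, on which $\delta > m+C$.

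The open sets $V - N^-$ and $V - N^+$ cover $\ell$, and neither contains it. Divide $\ell$ by points $p_1,\ldots,p_{2k} \in O$ so that the arcs $p_{2j-1}p_{2j}$ miss $N^-$ and the others miss $N^+$. If a map $\xi : V \to \R/\Z$ has lifts $\xi_1$ and $\xi_2$ on these two open sets, then
\begin{equation} \label{eq:degree} \deg (\xi|_{\ell}) = \sum_j (-1)^j (\xi_1 - \xi_2)(p_j). \end{equation}
Take $\xi = \theta$. The degree is $1$ and $\theta_1 - \theta_2$ is constant on each component of $O$. So for some component $e$ the integer $d := \sum_{p_j \in e} (-1)^j$ is nonzero. By Step 1, $m \leq \delta < \infty$ on $\overline{e}$.

Suppose $\overline{e} \cap S = \emptyset$. Then the frontier of $e$ in $V$ is the union of the disjoint compact sets $\overline{e} \cap N^+$ and $\overline{e} \cap N^-$. Choose a continuous $\chi : \overline{e} \to [0,1]$ equal to $0$ on the first and to $1$ on the second. Let $\xi$ be $\chi$ modulo $\Z$ on $e$, and $0$ elsewhere. It has a lift $\xi_1$ equal to $\chi$ on $e$ and to $0$ off $e$, and a lift $\xi_2$ equal to $\chi$ on $e$ and to $1$ off $e$. Now \eqref{eq:degree} gives $\deg (\xi|_{\ell}) = d \neq 0$. This is impossible, since $\xi$ is constant on $\gamma$.
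\smallskip

{\it Step 3. If $e$ is a component of $O$ and $s \in \overline{e} \cap S$, the finite values of $\delta$ along the trajectory of $s$ are bounded.} Fix $p_0 \in e$. Its maximal trajectory segment in $N$ is compact and misses $B^+ \cup B^-$. So there is a finite $D$ that bounds $\delta$ both on the part of this segment in $V$ and on the wall of $V$. Suppose $s \cdot t \in V$ and $D + C < \delta(s \cdot t) < \infty$. This passage is not in the wall, so we may assume $s \cdot t \in \Int V$. The trajectory of $s$ lies in $\Int N$. Hence for $p \in e$ close to $s$, the point $p \cdot t$ is on the same trajectory segment of $N$ as $p$, lies in $O$, and has $\delta > D+C$. Let $e'$ be its component in $O$. By Step 1, $\delta > D$ on $e'$, so $e'$ misses the wall.

Let $E$ be the union of the maximal trajectory segments of $N$ that meet $e'$. It is contained in $N' := N - (N^+ \cup N^-)$. It is open in $N'$, because each of these segments meets the open set $e' \cap \Int V$. It is closed in $N'$, because $e'$ is closed in $N'$ and $t^i, t^o$ are finite and continuous there. The connected set $e \subseteq N'$ meets $E$ at $p$, so $p_0 \in E$. Thus the segment of $p_0$ contains a passage with $\delta > D$, contrary to the choice of $D$.
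\smallskip

Step 2 provides points $s_m \in S \cap V$ with $m \leq \delta(s_m) < \infty$. By Step 3 each trajectory contains $s_m$ for only finitely many $m$. So infinitely many trajectories of $S$ meet $U$, a contradiction.
\end{proof}

\subsection{} We next replace the homotopies in the definition of ``peripheral'' with embedded annuli. Let $E_K$ be the exterior of $K$ in $N$ and $T_j \subseteq \partial E_K$ the torus around the component $K_j$. Let $R$ be $\partial N$ minus a thin open neighbourhood of the $t$--curves.

We use the characteristic pair theorem \cite{JS,Jo} in the following form. Let $X$ be compact, orientable and irreducible, and let $T \subseteq \partial X$ be an incompressible surface. There is an embedded $\pi_1$--injective pair $(\Sigma,\Phi) \subseteq (X,T)$ into which every $\pi_1$--injective map of an annulus joining different components of $T$ can be homotoped, as a map of pairs. Each component of $(\Sigma,\Phi)$ is either an $I$--bundle with its $\partial I$--bundle, or a Seifert manifold with a union of fibres in its boundary.

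\begin{lemma} \label{lem:annuli} If all the components of $K$ are peripheral, there are disjoint properly embedded annuli $A_j \subseteq E_K$ such that $A_j$ joins $R$ to a curve in $T_j$ with nonzero winding number.
\end{lemma}
\begin{proof} We may assume $N$ connected. Cut $E_K$ along disjoint spheres and disks with boundary in $R$, and cap the spheres with balls. We can do this so that the resulting manifold $E'$ has irreducible components and the surface $R'$, made of what is left of $R$ and the copies of the disks, is incompressible. Let $c_j \subseteq T_j$ be a loop with nonzero winding number that is homotopic into $R$.

Suppose $T_j$ is compressible in $E'$. Then its component is a solid torus, which is a connected summand of $E_K$. Collapsing the other summand shows that $c_j$ is contractible in this solid torus. Its meridian disk $D_j$ thus has a boundary with nonzero winding number.

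Suppose $T_j$ is incompressible. Then $c_j$ has infinite order in $\pi_1(E_K)$. Make the singular annulus from $c_j$ to $R$ transverse to the spheres and disks. Their preimage consists of inessential circles and of arcs with both ends on the boundary curve mapped to $R$. Redefine the map on the disks that the outermost ones cut off, sending them into the capping balls and the copies of the cutting disks. This gives a $\pi_1$--injective annulus in $E'$ from $c_j$ to $R'$. Homotope it into a component $(\Sigma,\Phi)$ of the characteristic pair of its component of $E'$, relative to $R'$ and the tori.

If $\Sigma$ is an $I$--bundle, it is a product whose base is an essential subsurface of $T_j$. So $\Sigma$ is in any case Seifert fibred, with $\Phi$ a union of fibres. If $c_j$ is not a multiple of the fibre, then in the base orbifold a nonzero power of one boundary circle is homotopic into another. This forces $\Sigma = T_j \times I$, with $\Phi$ its whole boundary, and we refibre it by the slope of $c_j$. In all cases, then, the fibres in $T_j$ have nonzero winding number. In the base of each $\Sigma$ choose disjoint arcs avoiding the cone points, one for each $j$ assigned to $\Sigma$, from the image of $\Phi \cap T_j$ to that of $\Phi \cap R'$. Their preimages are disjoint annuli $A_j$.

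Push these annuli and the disks $D_j$ off the capping balls and the copies of the cutting disks, so that they lie in $E_K$. Their union does not separate $E_K$, since each torus $T_j$ meets it in a single essential curve, which lies on the $j$th surface. So each $D_j$ can be tubed to $R$ to give the remaining annuli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}.(ii)] Suppose all the components are peripheral. A regular neighbourhood in $N$ of $A_j$ together with the tube around $K_j$ is a solid torus $W_j$ with core $K_j$, whose frontier is an annulus. If $K$ is contractible, Lemma \ref{lem:tori} shows that it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}.(iii)] Cut off thin neighbourhoods of the $t$--curves along spanning annuli, and use on them the model field of Section \ref{sec:realize}. What remains is a connected cobordism with a nonempty top in $N^i$ and a nonempty bottom in $N^o$, trivial along the wall. Any such cobordism has a Morse function whose only critical points have index $2$ and height $\frac12$, or index $1$ and height $-\frac12$ \cite{Mi}. Take a descending gradient-like field tangent to the wall. In the level $0$, the unstable manifolds of the upper points and the stable manifolds of the lower points each trace finitely many disjoint circles.

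Isotope $K$ into a collar of the level $0$, where it has a diagram, and stabilize this Heegaard surface once at each crossing. So we may assume that $K$ lies in the level $0$, transverse to all those circles. Near each component take coordinates $(\theta,y,z)$ in which $z$ is the Morse function, the component is $y=z=0$ and the field is $-\partial_z$. As in Wilson's plug \cite{Wi}, replace the field there with $-a(y,z) \partial_z + b(y,z) \partial_\theta$. Here $a \geq 0$ vanishes only at the origin, $b(0,0)>0$, and $(a,b) = (1,0)$ away from the origin. Now $K$ is periodic, and finitely many trajectories join it to rest points. In a level slightly below $K$ the unstable manifolds of the upper points trace countably many smooth curves. By Sard's theorem, a small change of the field further down makes the stable circles transverse to all of them. So there are countably many connections between rest points. The Morse function decreases strictly along all trajectories other than $K$ and the rest points, so $\Inv N$ contains nothing else.

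Suppose now that all the components are peripheral, and let $W_j$ be the solid tori of the preceding proof. Let the top layer be a collar of the top together with those $W_j$ that meet it, and define the bottom layer likewise. Each layer is a union of a product and of copies of the $W_j$. The boundary of $W_j$ is divided into four parallel annuli (top, side, bottom, side) with nonzero winding number. So $W_j$ is Seifert fibred over a square, with $K_j$ the fibre over the centre. On $W_j$ take a lift of the downward field of the square, slowed down so as to vanish on $K_j$, and add near $K_j$ a positive multiple of the field tangent to the fibres. Then $\Inv W_j = K_j$ is periodic, and its stable and unstable sets each meet $\partial W_j$ in one circle. On the products use the vertical field.

The cobordism between the two layers is connected, because the $A_j$ do not separate $E_K$. Give it a Morse function and a gradient-like field as above. In general position the unstable circles of the top layer miss the one-dimensional stable manifolds of the index $2$ points, and symmetrically for the bottom layer. Then $N^-$ and $N^+$ each meet the level $0$ in finitely many disjoint circles. Making these transverse leaves finitely many trajectories in $\Inv N$.
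\end{proof}

\subsection{} It remains to pass to index pairs.

\begin{proof}[Proof of Corollary \ref{cor:pairs}] By (F5) choose an isolating block $N \subseteq Q - Q_0$ whose interior contains the ball in case (i), and the image of a homotopy contracting $K$ in case (ii). In case (i) apply Theorem \ref{thm:main}.(i) with $L = \Inv N$, and Theorem \ref{thm:values}.(i). In case (ii) the link is contractible and nontrivial in $N$, and Theorem \ref{thm:periodic}.(i) and (ii) apply.
\end{proof}

\section{Concluding remarks} \label{sec:concluding}

Theorem \ref{thm:main} counts trajectories in open and closed subsets of $\Inv N$. Unlike Theorem \ref{thm:periodic}, it cannot be localized to neighbourhoods of $K$. To see this, let $K$ be a nontrivial knot in the round ball $N$ of the Introduction. Slide a system of tunnels until it becomes a bouquet of circles $K'$ joined to $K$ by one arc. The regular neighbourhood of the graph is unchanged up to isotopy, so $\mu(N,K \cup K') \leq 1$. By Theorem \ref{thm:main}.(ii) there is a flow for which a small neighbourhood of $K$ meets just one trajectory of $\Inv N - K$, however large $\tn(K)$ is.

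Two questions are not settled here. We do not treat compacta with infinitely generated cohomology. And for a link of periodic orbits all of which are peripheral, we do not determine the least number of additional trajectories. When $N$ is connected and $N^i, N^o \neq \emptyset$ we have shown only that it is finite and at least $\mu(N,K)$.

\end{document}
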